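\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Tori without short contractible closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the length of the shortest contractible closed geodesic on a Riemannian 2-torus in terms of its area and the least total curvature of its foliations.
The bound is optimal up to a constant factor.
We also extend the equivalence between the absence of closed geodesics and the existence of a geodesic foliation to nonperiodic planes, including almost periodic and stationary random ones.
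\end{abstract}

\section{Introduction}

The \emph{total curvature} of a smooth foliation on a Riemannian surface is the area integral $\int|k|$, where $k$ is the geodesic curvature of the leaves.
All metrics are smooth, and foliations have no singular points.

\begin{theorem}\label{thm:torus}
Let $\kappa>0$.

(a) Suppose that $(\TT^2,g)$ has unit area and that each of its smooth foliations has total curvature at least $\kappa$.
Then it has a contractible closed geodesic of length at most
\[10^5\cdot\max\{1,\tfrac1\kappa\}.\]
Moreover, this geodesic lifts to a simple closed curve in the universal cover.

(b) There is a torus as in (a) on which every contractible closed geodesic is longer than $c\cdot\max\{1,\tfrac1\kappa\}$, where $c>0$ is an absolute constant.
\end{theorem}

For a torus of area $A$ the bound reads $10^5\cdot\max\{\sqrt A,A/\kappa\}$.
It does not involve the Gauss curvature, the injectivity radius, or the conformal class.

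Anton Petrunin \cite{petrunin} proved that a 2-torus carries a geodesic foliation exactly when none of its closed geodesics is contractible.
The problem goes back to Mikhael Gromov \cite[7.9]{gromov} and Jan Philipp Schr\"oder \cite[10.1]{schroeder}.
Petrunin's proof uses Aubry--Mather theory and an argument of Eva Glasmachers and Gerhard Knieper \cite{glasmachers-knieper}; it gives no estimate for the length.
His theorem is the limit case of \ref{thm:torus}(a).
Indeed, if the universal cover has no simple closed geodesics, then the torus has foliations of arbitrarily small total curvature.
By Lemma~\ref{lem:limit}, their lifts subconverge to a periodic foliation by \emph{lines}, that is, by globally minimizing geodesics.

Our method also removes the assumption of periodicity.
Let $M$ be a complete Riemannian plane and $W\subset M$ a compact disc.
An \emph{$\eps$-copy} of $W$ is its image under a smooth embedding into $M$ that stretches and shrinks tangent vectors by a factor of at most $1+\eps$.
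Call $M$ \emph{repetitive} if for any $W$ and any $\eps>0$ some disc $D\subset M$ contains at least
\[2+\tfrac1\eps\cdot\length\partial D\]
disjoint $\eps$-copies of $W$.

\begin{theorem}\label{thm:plane}
(a) A repetitive plane either has a simple closed geodesic or is foliated by lines.
Thus, for such a plane, the absence of closed geodesics is equivalent to the existence of a geodesic foliation.

(b) There is a metric on $\RR^2$, bi-Lipschitz to the Euclidean one and invariant under a nonzero translation, that has neither closed geodesics nor geodesic foliations.
\end{theorem}

Consider metrics that are bi-Lipschitz to the Euclidean one.
Such a metric is repetitive if, for all $W$ and $\eps$, the number of disjoint $\eps$-copies in the disc of radius $R$ is not $O(R)$.
By part~(b), linear growth is not enough.
The growth is quadratic for periodic, quasi-periodic, and Bohr almost periodic metrics.
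It is also quadratic, almost surely, for a random metric whose law is invariant under $\ZZ^2$.
To see this, cover the space of metrics on $W$ by countably many $C^0$-small sets and apply the ergodic theorem to each of them.

That a geodesic foliation excludes closed geodesics is an observation of Yves Colin de Verdi\`ere \cite[7.9]{gromov}; we recall it at the start of §~\ref{sec:prelim}.

Both theorems come from sweeping a large disc by convex curves.
The total curvature of the sweepout is at most the perimeter of the disc, so it is small on average.
Such sweepouts were produced with the curve shortening flow by Santiago Betel\'u, Robert Gulliver, and Walter Littman \cite{BGL}.
To descend to the torus we sort angles, a variant of the usual maximum--minimum trick of Aubry--Mather theory \cite{bangert}.
Total curvature measures the flux of the geodesic flow through a section of the unit tangent bundle.
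For twist maps, flux and the related barrier $\Delta W$ were studied by Robert MacKay, James Meiss, and Ian Percival \cite{MMP} and by John Mather \cite{mather}; see also \cite{mackay,nguyen}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Transversals.}
A foliation of an open disc is coorientable, and by the Poincar\'e--Bendixson theory every leaf is a proper curve that cuts the disc in two.
Hence a curve that is positively transverse to the foliation meets each leaf at most once; in particular, it is not closed.

If the leaves are geodesics, then a geodesic tangent to a leaf runs along it, and every other geodesic is a transversal.
So in this case there are no closed geodesics, and no geodesic crosses a leaf twice.

\paragraph{Almost minimizing leaves.}
If $\nu$ is a unit normal field of a smooth foliation, then $k=\pm\Div\nu$.

\begin{lemma}\label{lem:almost}
Let $U$ be an open Riemannian disc with a smooth foliation of total curvature $\eta$.
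If $\gamma$ is an arc of a leaf and $\sigma$ is a path in $U$ with the same ends, then
$\length\gamma\le\length\sigma+\eta$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $\sigma$ is simple, piecewise smooth, and meets the leaf $\Lambda\supset\gamma$ at finitely many points.
Let $E$ be the side of $\Lambda$ for which $\nu$ is the outer normal.
Let $F$ be the symmetric difference of $E$ and the set of points around which $\gamma\cup\sigma$ winds an odd number of times.
Then $F$ is bounded by $(\Lambda\setminus\gamma)\cup\sigma$, and it agrees with $E$ outside a compact set.
The outward flux of $\nu$ has density $1$ on $\partial E$ and at most $1$ on $\partial F$.
By the divergence theorem,
\[\length\gamma-\length\sigma\le\int_U(\mathbf 1_E-\mathbf 1_F)\cdot\Div\nu\le\eta.\qedhere\]
\end{proof}

The lemma gives a way to check the assumption of \ref{thm:torus}(a).
Suppose that the torus contains disjoint closed discs $D_i$ with marked interior points.
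If every path in $D_i$ through the marked point with ends on $\partial D_i$ can be shortened in $D_i$ by $h_i$, keeping its ends, then one can take $\kappa=\sum h_i$.

\paragraph{Limits.}
Here is the compactness statement used in the introduction.

\begin{lemma}\label{lem:limit}
Let $(M,g)$ be a complete Riemannian plane exhausted by open discs $U_i$ (possibly $U_i=M$).
Let $g_i$ be metrics on $U_i$ that converge to $g$ uniformly on compact sets.
Let $\mathcal F_i$ be smooth foliations of $U_i$ whose total $g_i$-curvature on every compact set tends to zero.

Then $M$ has a foliation $\mathcal F$ by lines.
Along a subsequence, whenever $x_i\to x$, the leaf of $\mathcal F_i$ through $x_i$ converges to the leaf of $\mathcal F$ through $x$.
If $g$ and all $\mathcal F_i$ are $\ZZ^2$-periodic, then so is $\mathcal F$.
\end{lemma}

\begin{proof}
Parametrize the leaves by $g$-arclength; convergence is meant to be uniform on compact intervals, up to reversal of the parameter.
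Apply Lemma~\ref{lem:almost} in a large fixed disc, taking a $g$-shortest path as $\sigma$.
It shows that every limit of leaves is a line.

Choose a countable dense set in $M$, and pass to a subsequence such that the leaves through each of its points converge.
Two limit lines obtained along the same subsequence cannot cross transversely.
Otherwise the approximating arcs would meet for large $i$.
They would then be parametrizations of one leaf that differ by a bounded shift and possibly a reversal, so the two lines would coincide.

The closure of this countable family of lines covers $M$ and still has no transverse crossings.
Since tangent geodesics coincide, it contains exactly one line through each point, and this line depends continuously on the point.
This defines $\mathcal F$.
Any partial limit of the leaves through $x_i$ is a line through $x$ that crosses no leaf of $\mathcal F$ transversely; hence it is a leaf.
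The last statement follows as well.
\end{proof}

\paragraph{Convex polygons.}
A \emph{polygon} is a compact disc bounded by finitely many geodesic arcs.
It is \emph{convex} if all its angles are at most $\pi$.

Let $Q$ be a polygon in a Riemannian plane.
Suppose that $\gamma$ is shortest among the closed curves that avoid the interior of $Q$ and wind around it an odd number of times.
Then $\gamma$ is simple: a double point would split it into two shorter loops, one of which has odd winding number.
Further, $\gamma$ is geodesic away from the vertices of $Q$, and at a vertex it can bend only toward $Q$.
So $\gamma$ bounds a convex polygon that contains $Q$.
In a $\ZZ^2$-periodic plane such a curve always exists, since the metric is bi-Lipschitz to the Euclidean one.

Now take a connected union of finitely many geodesic arcs of total length $l$ in a periodic plane.
Let $Q$ be bounded by the outer boundary of a thin polygonal neighborhood of this union.
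We get that \emph{the union lies in the interior of a convex polygon of perimeter less than $2l+1$}.

\section{Lines from convex curves}

\begin{keylemma}\label{lem:key}
Suppose that a Riemannian plane has no simple closed geodesics shorter than $L$.
Let $X$ be a compact set in the interior of a convex polygon of perimeter less than $L$.
Then there are an open disc $U\supset X$, a point $o\in U$, and a smooth unit vector field $\nu$ on $U\setminus\{o\}$ such that
\[\Div\nu>0\qquad\text{and}\qquad\int_{U\setminus\{o\}}\Div\nu<L.\]
\end{keylemma}

The lemma is a form of the construction in \cite{BGL}; it is proved in §~\ref{sec:key}.

Let $\gamma$ be a unit-speed geodesic in $U\setminus\{o\}$.
At any zero of $\langle\nu,\gamma'\rangle$, the derivative of this function is $\langle\nabla_{\gamma'}\nu,\gamma'\rangle=\Div\nu>0$.
So there is at most one zero.
Therefore
\begin{equation}\label{eq:osc}
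\text{the continuous angle from $\gamma'$ to $\nu$ stays in an interval of length $2\pi$.}
\end{equation}

\begin{proof}[Proof of \ref{thm:plane}(a) modulo the key lemma]
Suppose that a repetitive plane $(M,g)$ has no simple closed geodesics.
Fix a compact disc $W$ and $\eps\in(0,1)$.
Choose a disc $D$ of perimeter $P$ that contains at least $2+P/\eps$ disjoint $\eps$-copies of $W$.

Let us enclose a copy of $D$ in a convex polygon.
Some care is needed, since short curves around $D$ might escape to infinity.
Choose a compact disc $W'$ that contains the $100P$-neighborhood of $D$, and take two disjoint $\eps$-copies $W_1$ and $W_2$ of $W'$.
Each $W_j$ contains an $\eps$-copy $D_j$ of $D$.
Enclose $D_j$ in the interior of a slightly larger polygon $Q_j$ of perimeter less than $3P$.
The distance from $Q_j$ to $M\setminus W_j$ exceeds $10P$.

Consider the closed curves that avoid the interiors of $Q_1$ and $Q_2$ and whose winding numbers around them have odd sum.
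All these curves meet a fixed path joining the interiors of $Q_1$ and $Q_2$.
So there is a shortest one, say $\gamma$, and $\length\gamma<3P$.
As in §~\ref{sec:prelim}, $\gamma$ is simple; thus it surrounds exactly one of the polygons, say $Q_1$.
It does not touch $Q_2$; otherwise it would lie in the disc $W_2$ and could not surround $Q_1$.
Hence $\gamma$ bounds a convex polygon.

Apply the key lemma with $X=D_1$ and $L=3P$.
More than $P/\eps$ of the disjoint copies of $W$ in $D_1$ miss $o$.
On one of them, the integral of $\Div\nu$ is less than $3\eps$.
Pull back the metric and the foliation normal to $\nu$ from this copy.
We get a metric on $W$ that is $(1+\eps)^2$-bi-Lipschitz to $g$, and a foliation whose total curvature in this metric is less than $3\eps$.
Now let $W$ exhaust $M$, let $\eps\to0$, and apply Lemma~\ref{lem:limit}.
\end{proof}

\section{Sorting angles}

Fix an orientation and a smooth unit vector field $e$ on $(\TT^2,g)$, and lift them to all covers.
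Denote by $\nu_\theta$ the field $e$ rotated by the angle $\theta$.
For a function $\theta$ we have
\begin{equation}\label{eq:div}
\Div\nu_\theta=d\theta(\nu_{\theta+\pi/2})+\cos\theta\cdot\Div\nu_0+\sin\theta\cdot\Div\nu_{\pi/2}.
\end{equation}

A bounded real-valued function $\theta$ on a finite cover of the torus will be called \emph{admissible} if it is locally Lipschitz, with bounded differential, outside a finite union $\Gamma$ of geodesic arcs.
It has one-sided limits $\theta^\pm$ along $\Gamma$.
Set
\[\cost\theta=\int|\Div\nu_\theta|+\int_\Gamma|\theta^+-\theta^-|,\]
where the first integral is taken over the complement of $\Gamma$.

\begin{observation}\label{obs:sort}
Suppose that every smooth foliation of $(\TT^2,g)$ has total curvature at least $\kappa$.
Then $\cost\theta\ge d\cdot\kappa$ for any admissible function $\theta$ on a $d$-sheeted cover.
\end{observation}

\begin{proof}
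Assume first that $d=1$.
Mollify $\theta$ in the standard coordinates of the torus.
The obtained smooth functions $\theta_\eps$ converge to $\theta$ boundedly and almost everywhere.
The form $d\theta_\eps$ is a sum of two terms.
The first converges in $L^1$ to the pointwise differential of $\theta$.
The second is the mollified jump, and its $L^1$-norm is at most $\int_\Gamma|\theta^+-\theta^-|+o(1)$.
By \eqref{eq:div},
\[\kappa\le\limsup_{\eps\to0}\int|\Div\nu_{\theta_\eps}|\le\cost\theta.\]

In general, let $\theta_1(x)\le\dots\le\theta_d(x)$ be the values of $\theta$ at the preimages of $x\in\TT^2$.
Each $\theta_j$ is an admissible function on $\TT^2$.
Two Lipschitz functions have the same differential almost everywhere on the set where they agree.
So, for almost all $x$, the pairs $(\theta_j(x),d_x\theta_j)$ are a permutation of the corresponding pairs for the local branches of $\theta$.
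By \eqref{eq:div}, sorting preserves the sum of the area integrals.

It does not increase the sum of the jumps either, since $\sum|a_j-b_j|$ is smallest when both sequences are increasing.
Hence $\cost\theta\ge\sum\cost\theta_j\ge d\cdot\kappa$.
\end{proof}

\section{Tiling a cover}

\begin{proof}[Proof of \ref{thm:torus}(a) modulo the key lemma]
Let $s\ge10$, and suppose that the universal cover has no simple closed geodesics shorter than $40s$.
We will show that
\begin{equation}\label{eq:goal}
\kappa\le1380/s.
\end{equation}
This inequality fails for $s=2000\cdot\max\{1,1/\kappa\}$, so the theorem will follow.
The plan is to tile a finite cover by blocks of perimeter at most $10s$ and to apply the key lemma to each block.

\medskip\noindent\textit{The strip.}
A shortest noncontractible closed curve on the torus is a simple closed geodesic.
Denote its length by $a$.
Loewner's inequality says that $a^2\le2/\sqrt3$ for a torus of unit area; in particular, $a\le2$.
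Choose coordinates $\TT^2=\RR^2/\ZZ^2$ in which this geodesic is the circle $y=0$.
Let $e$ be the unit field in the direction of $\partial_x$, and let $\tau(x,y)=(x+1,y)$.
The \emph{angle} of a vector will be measured from $e$.

Set $n=\lceil as\rceil$ and $\Sigma=\RR\times[0,n]$.
The strip $\Sigma$ has geodesic boundary, so shortest paths in $\Sigma$ are geodesics.
Let $\rho$ be the distance in $\Sigma$ to the bottom line.
Choose a unit-speed shortest path $\beta\colon[0,b]\to\Sigma$ from the bottom line to the top line.
It is perpendicular to both.
Since $\rho(\tau^k\beta(t))=t$, the translates $\tau^k\beta$ are disjoint.

Let $\psi$ be the continuous angle of $\beta'$ with $\psi(0)=\pi/2$; we regard it as a function on every $\tau^k\beta$.
Since $\beta$ is a simple arc across the strip, the theorem of turning tangents gives $\psi(b)=\pi/2$.

Given $t\in(0,b)$ and an integer $m\ge1$, let $\sigma_{t,m}$ be a shortest path in $\Sigma$ from $\beta(t)$ to $\tau^m\beta(t)$.
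It does not touch $\partial\Sigma$ and is not tangent to any $\tau^k\beta$; otherwise it would run along that geodesic.
It cannot meet $\tau^k\beta$ twice, since exchanging the arcs would give a shortest path with a corner.
So it lies between $\beta$ and $\tau^m\beta$, and it meets each $\tau^k\beta$ with $0\le k\le m$ exactly once, transversely.

Let $\chi$ be the continuous angle of $\sigma_{t,m}'$ such that $-\pi<\chi-\psi<0$ at the starting point.
Apply the theorem of turning tangents to the quadrilateral formed by the bottom line, $\tau^k\beta$, $\sigma_{t,m}$, and $\beta$.
We get
\begin{equation}\label{eq:chi}
-\pi<\chi-\psi<0\quad\text{at the intersection with each }\tau^k\beta.
\end{equation}
For $t=0$ and $t=b$, let $\sigma_{t,m}$ be the corresponding segment of $\partial\Sigma$; then \eqref{eq:chi} holds with $\chi=0$.

\medskip\noindent\textit{The cuts.}
Set $\lambda(t)=\length\sigma_{t,1}$; note that $\lambda\ge a$.
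For almost all $t\in(0,b)$, the level set $\rho=t$ in the cylinder $\Sigma/\tau$ has finite length.
It separates the two boundary circles, so it contains a simple closed curve that goes once around the cylinder.
This curve must pass through $\beta(t)$, so its length is at least $\lambda(t)$.
By the coarea inequality,
\begin{equation}\label{eq:coarea}
ab\le\int_0^b\lambda\le n.
\end{equation}

For each integer $i\ge1$ with $(2i+1)s\le b$, choose $t_i\in[(2i-1)s,2is]$ that minimizes $\lambda$ on this interval.
Adding the endpoints, we get a partition $0=t_0<\dots<t_q=b$ with steps at most $4s$.
Set $\lambda_i=\lambda(t_i)$.
Since $\lambda_0=\lambda_q=a\le n/s$, inequality \eqref{eq:coarea} implies that
\begin{equation}\label{eq:sum}
\lambda_0+\dots+\lambda_q\le3n/s.
\end{equation}
If $as\ge1$, then $b\le n/a\le2s$, and so $q=1$.
Thus, if $q>1$, then $n=1$, all steps are at least $s$, and $\lambda_i\le1/s$ for $0<i<q$.
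In any case, $\lambda_i\le2$ for all $i$, and the arcs $\sigma_{t_i,1}$ are disjoint.
They cut the region between $\beta$ and $\tau\beta$ into quadrilaterals $\Delta_1,\dots,\Delta_q$.

Set $\mu_i=\lambda_{i-1}+\lambda_i$ and $m_i=\lceil s/\mu_i\rceil$; then $\mu_i\le s\le m_i\mu_i\le2s$.
Define the \emph{blocks}
\[\Pi_i=\Delta_i\cup\tau\Delta_i\cup\dots\cup\tau^{m_i-1}\Delta_i.\]
Each block has perimeter at most $10s$.

\medskip\noindent\textit{One block.}
Let us construct a smooth function $\theta$ on $\Pi_i$ such that
\begin{equation}\label{eq:block}
\int_{\Pi_i}|\Div\nu_\theta|\le10s
\qquad\text{and}\qquad
|\theta-\psi|\le5\pi\ \text{ on each }\Pi_i\cap\tau^k\beta.
\end{equation}
Set $\sigma=\sigma_{t_{i-1},m_i}$ and $p=\beta(t_{i-1})$, and omit the index $i$ in the rest of this step.
Note that $\length\sigma\le m\mu\le2s$.

Consider the union of $\sigma$, $\tau^{m+1}\sigma$, and the boundary of $\Delta\cup\dots\cup\tau^{2m}\Delta$.
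It is connected, and its length is at most $2s+2s+13s=17s$.
So it lies in the interior of a convex polygon of perimeter less than $40s$.
Apply the key lemma to this union; we get $U$, $o$, and $\nu$.
Being a disc, $U$ contains everything that the union encloses.

Let $S$ be the closed region of $\Sigma$ between $\beta$ and $\tau^m\beta$.
One of the disjoint regions $S$ and $\tau^{m+1}S$ misses $o$.
Translating $U$, $o$, and $\nu$ if necessary, we may assume that $o\notin S$ and $U\supset\Pi\cup\sigma$.
A loop in $S\cap U$ does not wind around $o$, so it is contractible in $U\setminus\{o\}$.
Hence $\nu=\nu_\theta$ for a smooth real-valued function $\theta$ on $S\cap U$.
Since $\Div\nu>0$, the first inequality in \eqref{eq:block} follows from the divergence theorem.

Denote by $p_k$ the intersection point of $\sigma$ and $\tau^k\beta$.
By \eqref{eq:osc} applied to $\sigma$, and by \eqref{eq:chi}, the values of $\theta-\psi$ at $p_0,\dots,p_m$ lie in an interval of length $3\pi$.
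For $0<k<m$, the closed curve formed by $\sigma$ and the bottom of $\Pi$ crosses $\tau^k\beta$ only at $p_k$ and $\tau^kp$.
So it encloses the arc of $\tau^k\beta$ between these points; for $k=0$ and $k=m$ the two points coincide.
Therefore $p_k$ and $\Pi\cap\tau^k\beta$ lie on one arc of $\tau^k\beta$ in $U$.
Apply \eqref{eq:osc} to these arcs.
We get that all the values of $\theta-\psi$ on the sets $\Pi\cap\tau^k\beta$ lie in one interval of length $7\pi$.
Subtracting a multiple of $2\pi$ from $\theta$, we obtain \eqref{eq:block}.

\medskip\noindent\textit{Gluing.}
Let $N$ be a common multiple of $m_1,\dots,m_q$.
The $Nn$-sheeted cover $\RR^2/(N\ZZ\times n\ZZ)$ is tiled by translates of the blocks; the block $\Pi_i$ is used $N/m_i\le N\mu_i/s$ times.
The functions on the blocks define an admissible function $\theta$ on this cover.

All its jumps are at most $14\pi$.
Indeed, along the translates of $\beta$ they are at most $10\pi$ by \eqref{eq:block}.
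Along a translate of $\sigma_{t_i,1}$ with $0<i<q$, the jump is at most $10\pi$ at an endpoint, and it varies by at most $4\pi$ by \eqref{eq:osc}.
Finally, $e$ is tangent to the top and bottom lines of $\Sigma$, and $\psi(0)=\psi(b)=\pi/2$.
So \eqref{eq:osc} and \eqref{eq:block} give $|\theta-\pi/2|\le7\pi$ on both lines.

Charge half of each jump to either side.
Then each tile contributes at most $(1+7\pi)\cdot10s<230s$ to the cost.
By Observation~\ref{obs:sort} and \eqref{eq:sum},
\[Nn\cdot\kappa\le\cost\theta\le230N\cdot(\mu_1+\dots+\mu_q)\le1380\cdot Nn/s,\]
which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the key lemma}\label{sec:key}

We use the following theorem of Matthew Grayson \cite{grayson}.
\emph{Under the curve shortening flow on a closed Riemannian surface, a smooth simple closed curve stays smooth and simple.
Either it shrinks to a point in finite time, or the flow exists for all time and the geodesic curvature tends to zero uniformly.}

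\begin{proof}
Denote the convex polygon by $D$ and the Gauss curvature by $K$.
Since $\partial D$ is not a closed geodesic, it has a corner.
Choose $C$ such that $C^2>|K|$ near $D$.
Extend each side slightly, parametrize it by arclength $u$, and push it inward to the distance $\eps\exp(Cu)$.
Its curvature with respect to the inner normal becomes
\[\eps\cdot(C^2+K)\cdot\exp(Cu)+O(\eps^2),\]
which is positive for small $\eps>0$.
The new sides still meet at angles less than $\pi$.
Rounding these corners, we get a smooth simple closed curve $\gamma_0\subset D$ of positive curvature that surrounds $X$ and is shorter than $L$.
Let $U$ be the open disc bounded by $\gamma_0$.

Embed a neighborhood of $D$ in a Riemannian sphere, and let $\gamma_t$ be the curve shortening flow of $\gamma_0$.
The curvature satisfies $\partial_tk=\partial_u^2k+k^3+Kk$, so it stays positive by the maximum principle.
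Thus the curves $\gamma_t$ move strictly inward.

Suppose that the flow exists for all time.
Then a sequence of the curves $\gamma_t$ converges in $C^1$ to a closed geodesic in $D$ shorter than $L$.
As a limit of simple curves, it has no transverse self-intersections.
So it covers a simple closed geodesic, contrary to the assumption.

Hence the curves shrink to a point $o$ and form a smooth foliation of $U\setminus\{o\}$.
Their outer unit normal $\nu$ has $\Div\nu=k>0$.
The integral of $\Div\nu$ between $\gamma_0$ and $\gamma_t$ equals $\length\gamma_0-\length\gamma_t$, so the whole integral is at most $\length\gamma_0<L$.
\end{proof}

\section{Lenses}

Fix a smooth radial function $\varphi\ge0$ on $\RR^2$ that vanishes for $|x|\ge1$ and has negative radial derivative for $0<|x|<1$.
A \emph{lens} with center $p$, radius $r$, and strength $\eps$ is the disc $|x-p|\le r$ with the length element
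\[\exp\bigl(\eps\cdot\varphi(\tfrac{x-p}r)\bigr)\cdot|dx|.\]
Outside the lenses the metric is Euclidean.
In the constructions with lenses, $\eps$ is small, and distances and directions are Euclidean.

The Euclidean curvature of a geodesic is the normal derivative of the exponent, so it is $O(\eps/r)$.
Suppose that a geodesic enters the lens along a line at distance $zr$ from $p$, where $0<z<1$.
By symmetry, it leaves along a line at the same distance.
It is deflected toward $p$ by the angle
\[\delta(z)=-\eps\cdot\int_\RR\partial_2\varphi(t,z)\,dt+O(\eps^2).\]
So there is $c_0>0$ such that $\delta(z)\ge c_0\eps$ for $z\in[\tfrac13,\tfrac23]$.

\begin{proof}[Proof of \ref{thm:plane}(b)]
Place lenses of radius $1$ and strength $\eps$ at the points $(jT,0)$, where $j\in\ZZ$ and $T=100/(c_0\eps)$.
A closed geodesic would lie in the strip $|y|\le1$ and have a vertical tangent somewhere.
This is impossible, since its Euclidean curvature is $O(\eps)$.

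A geodesic through the center of a lens is straight until it reaches another lens.
Consider the geodesic with $z=\frac12$ that is parallel to it at the point closest to the center.
The two cross twice, at distance $\frac12/\sin\frac{\delta(1/2)}2<T/10$ from the center.
So no geodesic through the center can be a leaf of a geodesic foliation.
\end{proof}

\begin{proof}[Proof of \ref{thm:torus}(b)]
By rescaling, it is enough to give examples with area between $\frac12$ and $2$.
The first family below handles all $\kappa$ bounded away from zero, and the second handles small $\kappa$.

\medskip\noindent\textit{Large $\kappa$.}
In the flat torus $\RR^2/\ZZ^2$, replace a disc of small radius $r$ by a rotationally symmetric finger $d\rho^2+f(\rho)^2d\omega^2$ with $f'>0$.
Let its tip lie at a large distance $H$ from its base, and take $r=1/(10H)$; then the area of the finger is less than $1$.
Let $U$ be the concentric disc bounded by the flat circle of radius $\frac13$.
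For any smooth foliation, the leaf through the tip contains an arc of length at least $2H$ with ends on the base.
By Lemma~\ref{lem:almost}, the total curvature is at least $2H-\pi r$.

The concentric circles in $U$ are strictly convex, so $U$ contains no closed geodesic.
Thus a contractible closed geodesic has to meet the finger and to leave $U$.
Its length is at least $\frac12$.

\medskip\noindent\textit{Small $\kappa$.}
Set $r=c_0\eps/100$.
In $\RR^2/\ZZ^2$, place two \emph{rows} of lenses of radius $r$ and strength $\eps$, with centers spaced by $10r$ along the segments $[0,\frac14]\times\{0\}$ and $\{\frac12\}\times[0,\frac14]$.
Each row has at least $1/(40r)$ lenses, and distinct lifts of the rows are more than $\frac15$ apart.
As $\eps\to0$, these metrics converge uniformly to the flat one.
It suffices to find $c_1>0$ such that, for all small $\eps$, contractible closed geodesics are longer than $c_1/\eps$, and smooth foliations have total curvature at least $c_1\eps$.

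\medskip\noindent\textit{Closed geodesics are long.}
The direction of a closed curve in the plane sweeps an interval of length at least $\pi$.
So a closed geodesic in the cover has an arc whose direction runs from one end of an interval $j\frac\pi2+[\frac\pi6,\frac\pi3]$ to the other, staying inside it.
Along this arc both coordinates are monotone with speed at least $\frac12$.
Hence the arc meets at most one lens in each lifted row, spends length at most $4r$ in it, and turns there by $O(\eps)$.
So the number of rows it meets is at least of order $1/\eps$, and the same holds for its length.

\medskip\noindent\textit{Foliations are curved.}
Assume that for a sequence $\eps\to0$ there are foliations of total curvature $o(\eps)$.
Lift them to the plane and choose unit normals $\nu$.
By Lemma~\ref{lem:limit}, we may assume that the leaves converge to parallel straight lines of some direction $\omega_0$.
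Choose a row that makes an angle at least $\pi/4$ with these lines, and a lens in this row, with center $p$.

Let $z\in[\frac13,\frac23]$ and $|\omega-\omega_0|\le\frac1{10}$.
Denote by $\gamma^+(\omega,z)$ and $\gamma^-(\omega,z)$ the geodesics that pass to the left and to the right of $p$, enter along lines at distance $zr$ from $p$, and have $\omega$ as the mean of their incoming and outgoing directions.
Restrict them to the disc of radius $\frac1{10}$ around $p$, and call the resulting arcs \emph{rays}.
The rays cross the row at angles larger than $\pi/6$, so they meet no other lenses.
For the same reason, distinct rays of the lenses in this row have no common velocity vectors on the torus.

Call a ray \emph{good} if it is nowhere tangent to the foliation, and \emph{bad} otherwise.
A good ray $\gamma$ has a \emph{sign}, namely that of $\langle\nu,\gamma'\rangle$.
Set $h=c_0\eps/2$.
We need two facts.

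First, \emph{if $|\omega-\omega'|\le h$, then good rays $\gamma^+(\omega,z)$ and $\gamma^-(\omega',z)$ have the same sign.}
Indeed, on the two sides of the lens these rays converge at the angles $\delta(z)\pm(\omega-\omega')\ge h$.
So they cross before and after the lens, at distance at most $zr/\sin\frac h2<\frac1{10}$ from $p$.
If the signs were different, the resulting digon would be a closed transversal.

Second, \emph{good rays with $\omega\le\omega_0-\frac1{20}$ and with $\omega\ge\omega_0+\frac1{20}$ have opposite signs.}
Indeed, the arc of the leaf of length $2$ centered at $p$ is uniformly close to a segment of direction $\omega_0$.
Each ray is uniformly close to a segment of direction $\omega$ centered at $p$.
So the two rays have opposite intersection numbers with this arc.

Given $z$ and $u\in[0,h)$, consider the chain of rays with directions $\omega_0-\frac1{10}+u+jh$ for $j=0,1,\dots$, taken alternately from $\gamma^+$ and $\gamma^-$.
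By the two facts, the chain contains a bad ray.
The Liouville measure on rays is $r\,dz\,d\omega$.
Hence the bad rays of one lens have measure at least $rh/3$, and those of the whole row have measure at least $h/120$.

On the other hand, the Liouville measure is given by the differential of the canonical 1-form on the unit tangent bundle.
Under a local unit field $v$ tangent to the foliation, this differential pulls back to $dv^\flat=\pm k\cdot d\mathrm{area}$.
Consider the map that sends a unit vector tangent to the foliation to the ray with this velocity, where such a ray exists.
By the area formula, the measure of the bad rays is at most twice the total curvature.
So the total curvature is at least $c_0\eps/480$, a contradiction.
\end{proof}

\section{Remaining questions}

Theorem~\ref{thm:torus} determines the order of the bound but not the best constant; the value $10^5$ is certainly far too large.

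Our arguments are two-dimensional.
In dimension $n\ge3$ a geodesic foliation no longer excludes contractible closed geodesics: multiply any torus from \ref{thm:torus}(b) by a flat torus.
We do not know whether a Riemannian $n$-torus without contractible closed geodesics must admit a geodesic foliation.

\end{document}
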